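# Global dynamics of spinning fluid-conveying pipes with structural damping: exact stability boundary and selection of the post-instability whirl

Claude

*Autonomous unpublished manuscript*

## Abstract

The nonlinear equation of a pinned–pinned, extensible, Kelvin–Voigt pipe that spins about its axis and conveys fluid is analyzed without modal truncation. For all flow velocities and rotational speeds, every finite-energy motion is proved to converge either to the straight configuration or to a single synchronous forward whirl. The stability boundary follows from an explicit scalar equation. The stable region is convex, and in it the straight pipe attracts all motions. Outside it exactly one whirl, up to phase, is stable, and it attracts an open and dense set of initial states at an exponential rate. Its amplitude and its generally non-planar shape are determined exactly. Finally, every Galerkin model with at least two modes is shown to locate the boundary to within 0.061%, and spin is shown to reduce the midpoint deflection by a factor tending to $1/\sqrt2$ at high flow velocity.

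## 1. Introduction

Internal flow and spin can each destabilize a slender pipe. Flow buckles a pipe that is supported at both ends [1], while material damping makes a shaft whirl once it passes its first critical speed [2]. Pipes subjected to both effects, such as drill strings, have mostly been studied with linear models, for example by Liang et al. [3].

Fasihi et al. [4] considered the post-instability regime in a model with stretching and Kelvin–Voigt damping. Their Galerkin and Hencky bar-chain computations gave a stable region bounded by the ellipse $U^2/\pi^2+\Omega^2/\pi^4=1$, with forward whirling beyond it. In later work on an inextensible pipe with the same linear part [5], they describe the boundary as ellipse-like and report that it depends on the mass ratio. These findings are numerical and concern discretized models with selected parameters and initial states. They leave open whether the whirl loses stability at higher speeds, and whether other stable whirls, flutter or chaos can coexist with it.

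Rigorous results are available without spin. Ball [6] studied convergence to equilibrium for the planar extensible beam, and Holmes [7] used a Lyapunov function to exclude flutter of a planar pipe supported at both ends. For linear damped gyroscopic systems, the Kelvin–Tait–Chetaev principle and its operator versions [8] reduce stability to positivity of the stiffness. The fundamental frequency of a non-spinning pipe, which reappears below as the critical rotational speed, was approximated by Housner [9] and Handelman [10] and bounded by Jones and Goodwin [11]. The combination of spin and flow adds two difficulties. The equilibria are no longer isolated, and the sine modes are coupled in the static problem, so that uniqueness of the lowest buckling mode is not evident.

The present study settles these questions for the partial differential equation of [4] at all parameter values. Its main result is that beyond the stability boundary there is exactly one stable whirl, up to phase, and that it is reached from an open and dense set of initial states. Section 2 states the model. Section 3 finds all equilibria and proves that the lowest buckling mode is simple. Section 4 determines the global dynamics and the stable region, and Section 5 compares the exact results with Galerkin models. All results are analytical.

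## 2. Problem statement and equation of motion

Let $r(x,t)$, $0\le x\le1$, be the complex lateral displacement in the frame that rotates with the pipe. The displacement in the inertial frame is $re^{i\Omega t}$. A nonzero equilibrium in the rotating frame is therefore a forward whirl synchronous with the spin.

Dots and primes denote derivatives in $t$ and $x$. With $(u,w)=\operatorname{Re}\int_0^1u\bar w\,dx$ and $\|u\|^2=(u,u)$, the dimensionless equation of motion [4, Eq. 13] is

$$
\ddot r+\alpha\dot r''''+r''''+2\sqrt\beta\,U\dot r'+2i\Omega\dot r+U^2r''+ibr'-\Omega^2r-\mu\left[\tfrac12\|r'\|^2+\alpha(r',\dot r')\right]r''=0,\tag{1}
$$

where $b=2\sqrt\beta\,U\Omega$, and $r=r''=0$ at both ends. The flow velocity $U\ge0$, rotational speed $\Omega\ge0$, mass ratio $0\le\beta\le1$, damping $\alpha>0$ and stretching stiffness $\mu>0$ are arbitrary. A flow-profile factor $\gamma\ge1$ multiplying $U^2r''$, as in [5], is included by replacing $(U,\beta)$ with $(\sqrt\gamma\,U,\beta/\gamma)$.

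Let $V=H^2\cap H_0^1$, with norm $\|u\|_V=\|u''\|$. On this space $\pi\|u\|\le\|u'\|$ and $\pi\|u'\|\le\|u''\|$. The finite-energy states $(r,\dot r)$ form the real Hilbert space $Z=V\times L^2$. The hinged operator $A=\partial_x^4$ maps $V$ isometrically onto its dual, whose norm is given by $\|f\|_*^2=\langle f,A^{-1}f\rangle$. The letters $c$ and $C$ denote positive constants independent of time.

Define

$$
a(u)=\|u''\|^2+b(iu',u)-\Omega^2\|u\|^2,\qquad
\Pi(u)=\tfrac12a(u)-\tfrac12U^2\|u'\|^2+\tfrac\mu8\|u'\|^4,\tag{2}
$$

and let $g=d\Pi$ be the derivative of the potential. Then Eq. (1) reads

$$
\ddot r+D(r)\dot r+g(r)=0,\qquad D(r)w=\alpha Aw+2\sqrt\beta\,Uw'+2i\Omega w-\alpha\mu(r',w')r''.\tag{3}
$$

Since $(w',w)=(iw,w)=0$ on $V$, the energy $E=\frac12\|\dot r\|^2+\Pi(r)$ satisfies

$$
\dot E=-\alpha\|\dot r\|_V^2-\alpha\mu(r',\dot r')^2.\tag{4}
$$

To justify this calculation, the state is represented by the equivalent variable $\xi=(r,r+\alpha\dot r)\in Z$. Eq. (1) becomes

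$$
\dot\xi+\mathcal A\xi=B\xi+N(\xi),\qquad \mathcal A=\operatorname{diag}(I,\alpha A).\tag{5}
$$

Here $\mathcal A$ is self-adjoint and positive definite on $Z$, and $B$ is linear and bounded from $\operatorname{dom}\mathcal A^{1/2}=V\times V$ to $Z$. The map $N$ is a continuous cubic polynomial on $Z$, because $(r',\dot r')=-(r'',\dot r)$.

The operator $\mathcal A-B$ is thus sectorial, and semilinear parabolic theory [12, Sections 1.4, 3.3, 3.4] gives the following facts. Each initial state in $Z$ has a unique solution, which continues as long as it stays bounded. For $t>0$ the solution is $C^1$ in $Z$ and continuous in $\operatorname{dom}\mathcal A$. The time-$t$ map $S(t)$ is $C^1$, and its derivative solves the linearized equation. Since $\Pi(u)\ge\frac12\|u\|_V^2-C$, Eq. (4) shows that every motion is bounded and exists for all $t\ge0$.

## 3. Buckling-mode method

### 3.1 Modes and equilibria

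In place of sine functions, the displacement is expanded in the eigenfunctions of

$$
\psi''''+\lambda\psi''+ib\psi'-\Omega^2\psi=0,\qquad \psi=\psi''=0\ \text{ at }x=0,1.\tag{6}
$$

The form $a$ is Hermitian, $a(u)+C\|u'\|^2$ is equivalent to $\|u\|_V^2$ for large $C$, and $V$ is compactly and densely embedded in $H_0^1$. Hence Eq. (6) has real eigenvalues $\lambda_1\le\lambda_2\le\dots\to\infty$. Its eigenfunctions form a basis with $\int_0^1\psi_j'\bar\psi_l'\,dx=\delta_{jl}$. For $u=\sum u_j\psi_j$,

$$
\|u'\|^2=\sum|u_j|^2,\qquad a(u)=\sum\lambda_j|u_j|^2,\qquad \|u\|_V^2\asymp\sum(1+|\lambda_j|)|u_j|^2,\tag{7}
$$

where $\asymp$ denotes equivalence up to constants. The quantity that will decide stability is

$$
\tau=U^2-\lambda_1=\max_{u\in V,\ \|u'\|=1}\left[U^2-b(iu',u)+\Omega^2\|u\|^2-\|u''\|^2\right].\tag{8}
$$

In these coordinates $\langle g(u),w\rangle=\operatorname{Re}\sum g_j\bar w_j$, with

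$$
g_j=\left(\lambda_j-U^2+\tfrac\mu2\|u'\|^2\right)u_j,\qquad \|g(u)\|_*^2\asymp\sum\frac{|g_j|^2}{1+|\lambda_j|}.\tag{9}
$$

The equilibria are therefore $u=0$ and, for each eigenvalue $\lambda<U^2$, the points of the sphere

$$
\Sigma_\lambda=\left\{u\text{ in the eigenspace of }\lambda:\ \tfrac\mu2\|u'\|^2=U^2-\lambda\right\}.\tag{10}
$$

These are finitely many disjoint compact sets. For such a $\lambda$, put $\delta=\frac\mu2\|u'\|^2-(U^2-\lambda)$. Completing the square gives

$$
\Pi(u)=-\frac{(U^2-\lambda)^2}{2\mu}+\frac{\delta^2}{2\mu}+\frac12\sum(\lambda_j-\lambda)|u_j|^2,\qquad g_j=(\lambda_j-\lambda+\delta)u_j.\tag{11}
$$

### 3.2 The characteristic equation

Let $y$ solve the differential equation in (6) with $y(0)=y'(0)=y''(0)=0$ and $y'''(0)=1$. Then $y''''(0)=0$, so $y$ and $y''$ span the solutions that satisfy both conditions at $x=0$. Thus $\lambda$ is an eigenvalue exactly when

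$$
\Delta:=y(1)y''''(1)-y''(1)^2=0.
$$

Let $k_1,\dots,k_4$ be the roots of $p(k)=k^4-\lambda k^2-bk-\Omega^2$, assumed distinct for the moment, and let $p_j=\prod_{l\ne j}(k_j-k_l)$. Then

$$
y(x)=i\sum_j\frac{e^{ik_jx}}{p_j},\qquad \Delta=-\sum_{j<l}\frac{(k_j^2-k_l^2)^2}{p_jp_l}\,e^{i(k_j+k_l)}.\tag{12}
$$

The roots $k_j$ sum to zero. The numbers $z_j=(k_1+k_{j+1})^2$, $j=1,2,3$, are the roots of the resolvent cubic

$$
z(z-\lambda)^2+4\Omega^2z-b^2=0.\tag{13}
$$

They satisfy $z_1-z_2=(k_2-k_3)(k_1-k_4)$ and $z_1-z_3=(k_2-k_4)(k_1-k_3)$. The pairs $(1,2)$ and $(3,4)$ in Eq. (12) therefore contribute $z_1e^{\pm i(k_1+k_2)}/[(z_1-z_2)(z_1-z_3)]$. Treating the other pairs in the same way yields

$$
\Delta=2\sum_{j=1}^3\frac{z_j\cos\sqrt{z_j}}{\prod_{l\ne j}(z_j-z_l)}.\tag{14}
$$

This is twice the second divided difference of the entire function $z\cos\sqrt z$. In that form it extends by continuity to repeated roots. The eigenvalue $\lambda_1$ is the smallest real zero of $\Delta$.

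### 3.3 Uniqueness of the first mode

It is now shown that no eigenfunction belonging to $\lambda_1$ has zero slope at $x=0$. For $b=0$ the eigenfunctions are $\sin j\pi x$, with strictly increasing eigenvalues $j^2\pi^2-\Omega^2/(j\pi)^2$, and the claim is clear.

Let $b\ne0$ and suppose that the claim fails. Then $y$, taken at $\lambda=\lambda_1$, is an eigenfunction. So is its reflection $\overline{y(1-x)}$, and there are two cases.

- If the reflection is proportional to $y$, then $y'(1)=0$.
- Otherwise the eigenspace is two-dimensional and contains $y''$. Then $y(1)=y''(1)=y''''(1)=0$, and Eq. (6) at $x=1$ gives $iby'(1)=0$.

In both cases $u=y'$ solves the differential equation in (6) with $u=u'=0$ at both ends. Integration by parts gives $a(u)=\lambda_1\|u'\|^2$. Hence $u$ minimizes $a(u)/\|u'\|^2$ over $V$ and must satisfy the natural boundary condition $u''(0)=0$. This contradicts $u''(0)=y'''(0)=1$.

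The map $\psi\mapsto\psi'(0)$ is thus injective on the first eigenspace, which is consequently one-dimensional. It is spanned by $y''$ plus a multiple of $y$. Moreover $y(1)\ne0$, since otherwise $y''(1)=0$ as well and $y$ would be an eigenfunction.

Finally, a planar mode would be real after multiplication by a constant. The imaginary part of Eq. (6) would then give $b\psi'=0$. This proves the following.

**Result 1.** *For all parameter values, $\lambda_1<\lambda_2$. When $\tau>0$, the set $\Sigma_{\lambda_1}$ is the single circle*

$$
r_*(x)=e^{i\phi}\sqrt{\frac{2\tau}{\mu}}\,\psi_1(x),\quad \phi\in\mathbb R,\qquad \psi_1(x)\propto y(1)y''(x)-y''(1)y(x),\quad\|\psi_1'\|=1.\tag{15}
$$

*This state, called the primary whirl, is planar if and only if $\beta U\Omega=0$.*

## 4. Results

### 4.1 The effect of damping: convergence of every motion

Decay of the energy does not by itself exclude an endless drift along a circle of equilibria. To exclude it, the modified energy of Haraux and Jendoubi [13] is combined with an inequality of Łojasiewicz type, which here follows directly from Eq. (11).

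Fix a motion and put $J=(A^{-1}g(r),\dot r)$. Since the motion is bounded, Eq. (3) gives

$$
\dot J=(A^{-1}dg(r)\dot r,\dot r)-\langle D(r)\dot r+g(r),A^{-1}g(r)\rangle\le C\|\dot r\|_V^2-\tfrac12\|g(r)\|_*^2.
$$

For a small fixed $\varepsilon>0$, it follows from Eq. (4) that

$$
\frac{d}{dt}(E+\varepsilon J)\le-c\left(\|\dot r\|_V^2+\|g(r)\|_*^2\right).\tag{16}
$$

As $E+\varepsilon J$ is bounded, both terms on the right are integrable over $(0,\infty)$. The derivative of $\|g(r)\|_*^2$ is bounded in modulus by $C\|g(r)\|_*\|\dot r\|_V$ and is also integrable. Hence $\|g(r)\|_*\to0$.

The function $r-A^{-1}g(r)$ is bounded in $H^4$, so its values are precompact in $V$. Every sequence of times tending to infinity therefore has a subsequence along which $r$ converges to an equilibrium. By continuity in time, $r(t)$ approaches just one of the sets $\{0\}$ and $\Sigma_\lambda$.

Let $\Pi_\infty$ be the value of $\Pi$ on that set. Both $E$ and $\Pi(r)$ converge, so $\|\dot r\|$ has a limit, which is zero by integrability. This proves convergence when the set is $\{0\}$.

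Near $\Sigma_\lambda$, the sum $\sum_{\lambda_j=\lambda}|u_j|^2$ is bounded away from zero, and $|\delta|$ is less than half the distance from $\lambda$ to the other eigenvalues. Eqs. (9) and (11) then give

$$
\|g(u)\|_*^2\ge c\Big(\delta^2+\sum|\lambda_j-\lambda||u_j|^2\Big),\qquad\text{and hence}\qquad |\Pi(u)-\Pi_\infty|\le C\|g(u)\|_*^2.\tag{17}
$$

The last inequality also holds near $0$ if $U^2$ is not an eigenvalue, because then $\|g(u)\|_*\ge c\|u\|_V$.

The function $F=E-\Pi_\infty+\varepsilon J$ decreases to zero. By Eq. (17), $F\le C(\|\dot r\|_V^2+\|g(r)\|_*^2)$ at large times. Eq. (16) gives $\dot F\le-cF$, and consequently

$$
\int_t^\infty\|\dot r\|_V^2\,ds\le CF(t)\le Ce^{-ct}.
$$

Applying the Cauchy–Schwarz inequality on unit time intervals and summing shows that $\int_t^\infty\|\dot r\|_V\,ds$ decays exponentially. So $r(t)$ converges exponentially in $V$. By Eq. (4), $E-\Pi_\infty$ decays exponentially, and therefore so does $\frac12\|\dot r\|^2=E-\Pi(r)$.

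**Result 2.** *Every finite-energy motion converges in $Z$ to a single equilibrium state $(e,0)$. The convergence is exponential, except possibly when $e=0$ and $U^2$ is an eigenvalue of Eq. (6). In particular, sustained flutter, backward or asynchronous whirl, and chaotic motion are impossible.*

### 4.2 Post-instability behavior ($\tau>0$)

It remains to find which equilibrium is selected. This is done in four steps.

*Stability of the primary whirl.* By Eq. (11) with $\lambda=\lambda_1$, the energy attains its minimum $-\tau^2/(2\mu)$ exactly on the circle (15). States with nearly minimal energy are close to that circle in $Z$. Since $E$ does not increase, the circle is Lyapunov stable.

By Result 1, every other equilibrium has energy at least

$$
E_2=-\frac{\max(U^2-\lambda_2,0)^2}{2\mu}>-\frac{\tau^2}{2\mu}.\tag{18}
$$

By Result 2, a motion converges to the primary whirl if and only if its energy eventually falls below $E_2$. The basin of the primary whirl is therefore open.

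*Motion near the other equilibria.* Let $e\in\Sigma_\lambda$ with $\lambda>\lambda_1$, or let $e=0$, in which case put $\lambda=U^2$. The tangent stiffness $K=dg(e)$ satisfies

$$
\langle Kw,w\rangle=a(w)-\lambda\|w'\|^2+\mu(e',w')^2,\qquad \langle K\psi_1,\psi_1\rangle=\lambda_1-\lambda<0.\tag{19}
$$

The operator $A^{-1}K$ is self-adjoint on $V$ and differs from the identity by a compact operator. If $P$ is the orthogonal projection onto its kernel, then $\|w-Pw\|_V\le C\|Kw\|_*$.

Consider two motions in the closed ball $\mathcal B_e\subset Z$ of radius $\rho\le1$ about $(e,0)$. The nonlinear term of Eq. (1) is a polynomial map from $Z$ to $L^2$, so their difference $w$ satisfies

$$
\ddot w+D(e)\dot w+Kw=h,\qquad \|h\|\le C\rho\,\|(w,\dot w)\|_Z.\tag{20}
$$

Put

$$
Q_0=\tfrac12\|\dot w\|^2+\tfrac12\langle Kw,w\rangle+\varepsilon(A^{-1}Kw,\dot w),\qquad R=\|\dot w\|_V^2+\|Kw\|_*^2.
$$

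For small $\varepsilon$, the calculation leading to Eq. (16) and the identity $\langle Kw,w\rangle=\langle Kw,w-Pw\rangle$ give

$$
\dot Q_0\le-c_0R+C\rho\,\|(w,\dot w)\|_Z^2,\qquad |Q_0|\le C_0R,\tag{21}
$$

with constants independent of $\rho$.

To control the neutral directions, set $\nu=c_0/(2C_0)$, $\kappa=\nu c_0/8$ and $Q=Q_0+\kappa\|Pw\|_V^2$. Using

$$
2\kappa\|Pw\|_V\|\dot w\|_V\le\tfrac{\nu\kappa}2\|Pw\|_V^2+\tfrac{c_0}4\|\dot w\|_V^2,
$$

one obtains

$$
\dot Q-\nu Q\le-\tfrac{c_0}4R-\tfrac{\nu\kappa}2\|Pw\|_V^2+C\rho\,\|(w,\dot w)\|_Z^2\le0.\tag{22}
$$

The last inequality holds for a sufficiently small fixed $\rho$, because $R+\|Pw\|_V^2\ge c\|(w,\dot w)\|_Z^2$.

Let $W_e$ be the closed set of states whose forward orbits stay in $\mathcal B_e$. For two such orbits $Q$ is bounded, while Eq. (22) gives $Q(t)\le Q(0)e^{\nu t}$. Hence

$$
Q(\xi_1-\xi_2)\ge0\qquad\text{for all }\xi_1,\xi_2\in W_e.\tag{23}
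$$

On the other hand, $Q$ is a continuous quadratic form on $Z$, and by Eq. (19) it is negative at $(w,\dot w)=(\psi_1-P\psi_1,0)$.

*Range of the linearized flow.* Next, $dS(n)$ is shown to have dense range at every state, for every integer $n\ge1$. The argument uses the adjoint equation, as in [12, Chapter 7], and the backward-uniqueness method of Bardos and Tartar [14]. In this step norms and inner products are those of $Z$.

The linearization of Eq. (5) has the form

$$
\dot\zeta+\mathcal A\zeta=M(t)\mathcal A^{1/2}\zeta,
$$

where $M(t)=(B+dN(\xi(t)))\mathcal A^{-1/2}$ is a continuous family of bounded operators. For data in $\operatorname{dom}\mathcal A^{1/2}$, any equation of this form has a unique solution in $H^1(0,n;Z)\cap L^2(0,n;\operatorname{dom}\mathcal A)$ [15, Chapter 3].

Suppose that $\chi\ne0$ is orthogonal to the range of $dS(n)$, and solve

$$
\dot\eta+\mathcal A\eta=f:=M(n-t)^*\mathcal A^{1/2}\eta,\qquad\eta(0)=\mathcal A^{-1/2}\chi.
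$$

Differentiation shows that $(\zeta(t),\mathcal A^{1/2}\eta(n-t))$ is constant. It vanishes at $t=n$ for every $\zeta(0)\in\operatorname{dom}\mathcal A^{1/2}$, so $\eta(n)=0$.

Before the first zero of $\eta$, put $\Lambda=\|\mathcal A^{1/2}\eta\|^2/\|\eta\|^2$ and $m=(\mathcal A-\Lambda)\eta$. Since $m$ is orthogonal to $\eta$,

$$
\dot\Lambda=\frac{2(f-m,m)}{\|\eta\|^2}\le\frac{\|f\|^2}{2\|\eta\|^2}\le C\Lambda,\qquad \frac d{dt}\log\|\eta\|\ge-\Lambda-C\sqrt\Lambda.
$$

Thus $\Lambda$ stays bounded and $\eta$ cannot reach zero on $[0,n]$. This contradiction proves that the range is dense.

*Density of the basin.* Suppose that the closed set $S(n)^{-1}W_e$ has an interior point $\xi$. By the previous step there is a $\zeta$ with $Q(dS(n)\zeta)<0$, the derivative being taken at $\xi$. For small $s\ne0$,

$$
Q\big(S(n)(\xi+s\zeta)-S(n)\xi\big)=s^2Q(dS(n)\zeta)+o(s^2)<0,
$$

which contradicts Eq. (23). So $S(n)^{-1}W_e$ is nowhere dense.

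The non-primary equilibria form a compact set, which is covered by the interiors of finitely many balls $\mathcal B_e$. By Result 2, every state outside the basin of the primary whirl lies in one of the countably many corresponding sets $S(n)^{-1}W_e$. Baire's theorem shows that the basin is dense. In particular, motions starting arbitrarily close to any other equilibrium end on the primary whirl.

**Result 3 (main result).** *Whenever $\tau>0$, the circle (15) is Lyapunov stable and all other equilibria, including the straight pipe, are unstable. The initial states whose motions converge exponentially to a point of this circle form an open and dense subset of $Z$. This subset contains every state with $E<E_2$.*

### 4.3 The stable region

For $\tau\le0$ the only equilibrium is $0$, and it attracts every motion by Result 2. It is also Lyapunov stable, because in this case

$$
\Pi(u)\ge\tfrac\mu8\|u'\|^4,\qquad \|u\|_V^2\le2\Pi(u)+C\|u'\|^2.
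$$

Together with Result 3, this shows that the stable region is exactly $\{\tau\le0\}$.

Its geometry follows from Eq. (8). When $\|u'\|=1$ one has $|(iu',u)|\le\|u\|$. Since $\beta\le1$, the expression

$$
U^2-2\sqrt\beta\,U\Omega\,(iu',u)+\Omega^2\|u\|^2
$$

is a positive semidefinite quadratic form in $(U,\Omega)$. Thus $\tau$ is a maximum of convex functions, and is convex and continuous in $(U,\Omega)$.

Taking $u\propto\sin\pi x$ gives

$$
\tau\ge U^2-\pi^2+\Omega^2/\pi^2.\tag{24}
$$

Equality holds exactly when $b=0$, since otherwise $\sin\pi x$ does not solve Eq. (6).

Regarded as a function of $b$ alone, $\tau$ is convex, and it is even by complex conjugation of $u$. By Eq. (24) it has a strict minimum at $b=0$, so it increases strictly for $b\ge0$. At fixed $b$ it also increases strictly with $\Omega$. For $U<\pi$, therefore, $\tau$ changes sign at exactly one speed $\Omega_c$, below which all eigenvalues of Eq. (6) exceed $U^2$.

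**Result 4.** *The straight pipe is globally asymptotically stable if $U\le\pi$ and $\Omega\le\Omega_c(U,\beta)$, and is unstable otherwise. Here $\Omega_c(\pi,\beta)=0$. For $U<\pi$, $\Omega_c$ is the smallest positive zero of the expression (14), with $z_1,z_2,z_3$ the roots of*

$$
z(z-U^2)^2+4\Omega^2(z-\beta U^2)=0.\tag{25}
$$

*The stable region is convex and independent of $\alpha>0$ and $\mu>0$. For $0<U<\pi$, $\Omega_c$ decreases strictly with $\beta$, and the boundary coincides with the ellipse of [4] only when $\beta=0$.*

The same boundary governs the linearized equation, which is Eq. (20) with $e=0$ and $h=0$, so that the terms in $\rho$ are absent. For $\tau<0$ and small $\varepsilon$, $Q_0$ is positive definite and Eq. (21) gives exponential decay. For $\tau>0$, Eq. (22) gives exponentially growing solutions. The boundary thus also applies to the linearized inextensible pipe of [5].

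With $\lambda=U^2$, Eq. (6) also describes free vibration of the undamped, non-spinning pipe at frequency $\Omega$. So $\Omega_c$ is the fundamental frequency of that pipe, in agreement with the classical rule for internally damped rotors [2].

## 5. Comparison with the Galerkin model

### 5.1 Determining the number of modes

Put $X=U^2/\pi^2$, $Y=\Omega^2/\pi^4$ and $d_j=j^4-j^2X-Y$. The one-mode Galerkin boundary is the ellipse $d_1=0$, which is exact when $\beta XY=0$. Consider a point of the exact boundary with $\beta XY>0$. By Eq. (24), $X+Y<1$, so all $d_j$ are positive.

For $u=\sum_jq_jd_j^{-1/2}\sqrt2\sin j\pi x$, direct integration gives

$$
\frac{a(u)-U^2\|u'\|^2}{\pi^4}=\sum_j|q_j|^2+2\operatorname{Re}\sum_{j\text{ odd},\ k\text{ even}}iG_{kj}q_j\bar q_k,\qquad
G_{kj}=\frac{8\sqrt{\beta XY}\,jk}{\pi(k^2-j^2)\sqrt{d_jd_k}}.\tag{26}
$$

On the boundary this form is nonnegative and has a nontrivial zero, so $G$ has operator norm 1. Let $m_j=\sum_kG_{kj}^2$. Comparing the operator norm with the norm of the first column and with the Hilbert–Schmidt norm gives

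$$
1-\sum_{j\ge3}m_j\le m_1\le1.\tag{27}
$$

For odd $j\ge3$ and even $k$ one has $(k^2-j^2)^2\ge25$. Also $d_l\ge l^2(l^2-1)$ for every $l$, and $XY\le1/4$. The sums of $1/(l^2-1)$ over odd $l\ge3$ and over even $l\ge2$ are $1/4$ and $1/2$. Hence

$$
\sum_{j\ge3}m_j\le\frac{8\beta XY}{25\pi^2}<0.0082.\tag{28}
$$

Since $d_k/k^4$ increases with $k$, one has $d_2/d_k\le16/k^4$. Separating the term $k=2$ in $m_1$ therefore gives

$$
m_1=\frac{256\,\beta XY}{9\pi^2d_1d_2}(1+\sigma),\qquad
0<\sigma\le\sum_{k=4,6,\dots}\frac{36}{k^2(k^2-1)^2}\le\frac1{100}+\frac1{1225}+\frac1{1568}<0.0115.
$$

As $1.0115/0.9918<1.02$, Eqs. (27) and (28) enclose the exact boundary between two algebraic curves:

$$
(1-X-Y)(16-4X-Y)=\vartheta\,\frac{256}{9\pi^2}\,\beta XY,\qquad 1<\vartheta<1.02.\tag{29}
$$

The curve $\vartheta=1$ is the two-mode boundary. It corresponds to the classical two-term frequency approximation [9], for which Eq. (29) supplies a uniform error bound.

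On a ray $(X,Y)=s(X_0,Y_0)$ with $X_0+Y_0=1$, Eq. (29) reads $1-s=\vartheta H(s)$, where

$$
H(s)=\frac{256\,\beta X_0Y_0\,s^2}{9\pi^2\,[16-s(4X_0+Y_0)]}\le0.0601\,s^2\qquad(0\le s\le1)
$$

is increasing. If $s_2$ is the root for $\vartheta=1$, then $0<s_2-s<0.02H(s)<0.00121\,s$. The speeds are proportional to $\sqrt s$, so their relative error is below $0.061\%$.

By the Kelvin–Tait–Chetaev principle, the $n$-mode boundary is where the restriction of the form (26) to $n$ modes ceases to be positive definite. For $n\ge2$ it therefore lies between the two-mode boundary and the exact one.

As $U\to\pi$ along the boundary, $Y\to0$, and Eqs. (27) and (28) give $m_1\to1$. Hence

$$
\frac{1-X-Y}{\beta Y}\to\frac{64}{\pi^2}\sum_{k\text{ even}}\frac1{(k^2-1)^3}=\frac{32}{\pi^2}-3.
$$

**Result 5.** *Along any ray from the origin of the $(U,\Omega)$ plane, and for any mass ratio, every Galerkin model with $n\ge2$ sine modes overestimates the critical speeds by less than $0.061\%$. At fixed $U$, the ellipse overestimates $\Omega_c$ by a factor that tends to $\sqrt{1+\beta(32/\pi^2-3)}$ as $U\to\pi$. For $\beta=1$ this factor is about $1.115$.*

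### 5.2 Amplitude and shape far from the boundary

For $\Omega>0$ define

$$
T=\frac{\Omega^2+\sqrt{\Omega^4+\pi^2b^2}}{2\pi^2},\qquad\theta=\frac b{2T}.\tag{30}
$$

Then $T\theta^2+\Omega^2=\pi^2T$, so $0\le\theta<\pi$. The substitution $u=e^{i\theta x}f$, familiar from the travelling string [16], gives the identity

$$
a(u)+T\|u'\|^2=\|u''\|^2+T\left(\|f'\|^2-\pi^2\|f\|^2\right).\tag{31}
$$

The right side is at least $\pi^2\|u'\|^2$. For $f=\sin\pi x$ the bracket vanishes, and $u$ is a sum of two orthogonal exponentials with wave numbers $\theta\pm\pi$. Thus $\pi^2\le\lambda_1+T\le(\pi+\theta)^2$, that is,

$$
U^2+T-(\pi+\theta)^2\le\tau\le U^2+T-\pi^2.\tag{32}
$$

Now write $\psi_1=e^{i\theta x}(f_1\sin\pi x+f_\perp)$, where $f_\perp$ contains only the higher sine modes. For $u=\psi_1$, the bracket in Eq. (31) is at least $\frac34\|f_\perp'\|^2$ and at most $3\pi^2/T$. Hence $\|f_\perp'\|\le2\pi/\sqrt T$, which also bounds $\max|f_\perp|$. The normalization $\|\psi_1'\|=1$ gives

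$$
|f_1|=\sqrt{2/(\pi^2+\theta^2)}+O(T^{-1/2}).
$$

**Result 6.** *For $\tau>0$ and $\Omega>0$, the stretching tension $\frac\mu2\|r_*'\|^2=\tau$ of the primary whirl satisfies Eq. (32). Up to a constant phase,*

$$
r_*(x)=2\sqrt{\frac{\tau}{\mu(\pi^2+\theta^2)}}\left[e^{i\theta x}\sin\pi x+O(T^{-1/2})\right],\tag{33}
$$

*uniformly in $x$ and in all parameters.*

For large $T$, the direction of deflection thus turns along the span at the rate $\theta$. If $\beta>0$ and $\Omega>0$ are fixed and $U\to\infty$, then $T\sim\sqrt\beta\,U\Omega/\pi$, $\theta\to\pi$ and $\tau/U^2\to1$. The non-spinning pipe has midpoint deflection $2\sqrt{(U^2-\pi^2)/(\mu\pi^2)}$, so

$$
\frac{|r_*(1/2)|\ \text{with spin}}{|r_*(1/2)|\ \text{without spin}}\longrightarrow\frac1{\sqrt2}.\tag{34}
$$

A one-mode model predicts the opposite trend, since its deflection always grows with $\Omega$. The ratio in Eq. (34) is independent of $\mu$. Its physical use requires the small slopes assumed in Eq. (1), that is, $\tau\ll\mu$.

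## 6. Conclusion

The long-time dynamics of a spinning, extensible, fluid-conveying pipe with Kelvin–Voigt damping were determined directly from its partial differential equation. The following conclusions hold for all admissible parameters:

- Every finite-energy motion converges to the straight configuration or to one synchronous forward whirl.

- Beyond the stability boundary, exactly one whirl is stable up to phase. It never loses stability, and it attracts an open and dense set of initial states at an exponential rate.

- The boundary is given exactly by Eqs. (14) and (25). The stable region is convex and shrinks as the mass ratio increases, and stability within it is global.

- Two Galerkin modes locate the boundary to within 0.061% along rays, whereas the ellipse can overestimate the critical rotational speed by about 11%.

- Flow and spin together make the whirl non-planar. At sufficiently high flow velocity, spin reduces the midpoint deflection.

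The nonlinear results concern the extensible model with purely rotating damping. For the inextensible pipe only the linear boundary carries over, and non-rotating damping is not covered.
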